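\documentclass[12pt]{article}
\usepackage[margin=2.25cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks[2]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem*{remark}{\bf Remark}
\newcommand{\MMS}{\operatorname{MMS}}
\newcommand{\APS}{\operatorname{APS}}

\title{Maximin share allocations for XOS valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
It has been open whether any number of agents with XOS valuations can all be guaranteed a fixed fraction, larger than $1/4$, of their maximin shares.
We show that $3/10$ can be guaranteed, and that this holds even for the anyprice share.
The earlier bounds, due to Feige and Grinberg, were $4/17$ in general and about $11/40$ for sufficiently many agents.
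\end{abstract}

\section{Introduction}

When goods cannot be split, each of $n$ agents cannot be promised a $1/n$ fraction of her total value, and much of fair division asks what can be promised instead. Let $M$ be a finite set of goods, and let agent $i\in[n]$ have a valuation $v_i:2^M\to\mathbb R_{\ge0}$. An \emph{allocation} is a family of pairwise disjoint sets $A_1,\ldots,A_n\subseteq M$. Budish \cite{Budish} proposed comparing $v_i(A_i)$ with the \emph{maximin share}
\[
 \MMS_i=\max_{(B_1,\ldots,B_n)}\ \min_{k\in[n]}v_i(B_k),
\]
where the maximum is over all partitions of $M$ into $n$ possibly empty parts. An allocation is \emph{$\alpha$-MMS} if $v_i(A_i)\ge\alpha\MMS_i$ for all $i$. For additive valuations, Kurokawa, Procaccia and Wang \cite{KPW} showed that $\alpha=1$ is not always possible but $\alpha=2/3$ is, and ratios above $3/4$ are now known \cite{AG}.

A stronger benchmark was introduced by Babaioff, Ezra and Feige \cite{BEF}. For an entitlement $\beta\in(0,1]$, the \emph{anyprice share} $\APS_i(\beta)$ is the largest $z$ for which there is a random set $B\subseteq M$ that always satisfies $v_i(B)\ge z$ and contains each good with probability at most $\beta$. A uniformly random part of an optimal partition shows that $\APS_i(1/n)\ge\MMS_i$.

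Less is known beyond additive valuations. Ben Uziahu and Feige \cite{BF} proved the ratio $10/27$ for submodular valuations, and Li and Sun \cite{LS} proved $\Omega(1/\log^*n)$ for subadditive valuations. Between these two classes lie the XOS valuations. For $w\in\mathbb R_{\ge0}^M$, write $w(X)=\sum_{j\in X}w_j$. A valuation $v$ is \emph{XOS} if $v(X)=\max_{w\in\mathcal W}w(X)$ for some nonempty finite family $\mathcal W\subseteq\mathbb R_{\ge0}^M$, whose members are called \emph{clauses}. The bounds for this class have approached $1/4$ from below, and the work of Feige and Grinberg \cite{FG25,FG26} leaves the following question open.

\begin{problem}\label{prob}
Is there a constant $\alpha>1/4$ such that every instance with XOS valuations, whatever the number of agents, has an $\alpha$-MMS allocation?
\end{problem}

For $n\le4$, Christodoulou, Christoforidis, Mastrakoulis and Sgouritsa \cite{CCMS} obtained the ratio $1/2$, even for subadditive valuations. For sufficiently large $n$, Feige and Grinberg \cite{FG26} obtained a ratio slightly above $11/40$, which also applies to the anyprice share.

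For general $n$, Ghodsi, Hajiaghayi, Seddighin, Seddighin and Yami \cite{GHSSY} proved the ratio $1/5$ and showed that no ratio above $1/2$ is possible. The lower bound was raised to about $0.219$ by Seddighin and Seddighin \cite{SS}, to $3/13$ by Akrami, Mehlhorn, Seddighin and Shahkarami \cite{AMSS}, and to $4/17$ by Feige and Grinberg \cite{FG25}.

For related results on maximin shares, see \cite{Boehmer,CKKM} and the references there.

The main theorem answers Problem~\ref{prob} in the affirmative.

\begin{theorem}\label{thm:main}
For every $n\ge1$ and all XOS valuations $v_1,\ldots,v_n$ on a finite set $M$, there is an allocation such that, for $1\le i\le n$,
\[
 v_i(A_i)\ge\frac3{10}\APS_i(1/n).
\]
\end{theorem}

\begin{corollary}
Every instance with XOS valuations has a $\frac3{10}$-MMS allocation.
\end{corollary}

\begin{remark}
Since $3/10>11/40>4/17$, the theorem improves both the bound for general $n$ and the bound for large $n$. It does not determine the optimal ratio, which lies in $[3/10,1/2]$. When every good has small value, Corollary~\ref{cor:small} gives nearly $1/2$, for arbitrary entitlements.
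\end{remark}

The proof adapts the scheme of Lin and Zeng \cite[Section~2]{LZ} for judicious partitions of hypergraphs. They start each class from a heavy vertex, distribute the other vertices at random with a suitable bias, and round along a forest, so that each class falls short of its expectation by at most one vertex. Here the classes are the agents. The difficulty is that an XOS agent must commit to one clause, so the seeds, the clauses and the biases have to be chosen together. We choose them with a potential function that comes from a race between exponential clocks.

Several other ingredients have precedents. Serving agents first with very small sets is a standard step \cite{AMSS,FG25,SS}, and a different potential function was used for XOS valuations in \cite{GHSSY}. The clocks resemble the exponential description of weighted Shapley values \cite{KS}, whose potential \cite{HM} was used by Kollias and Roughgarden \cite{KR} to obtain pure equilibria in congestion games. All the proofs below are self-contained.

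\section{Instances with goods of small value}\label{sec:small}

The anyprice share is used only through the following consequence of its definition. Given costs $c\in\mathbb R_{\ge0}^M$, the random set in the definition has expected cost at most $\beta c(M)$. Hence there are a set $B\subseteq M$ and a clause $w$ of $v_i$ with
\begin{equation}\label{eq:aps}
 w(B)=v_i(B)\ge\APS_i(\beta),\qquad c(B)\le\beta\,c(M).
\end{equation}

The first lemma is the additive case of the rounding lemma of Lin and Zeng \cite[Lemma~2.1]{LZ}. This case goes back to Lenstra, Shmoys and Tardos \cite{LST} and Bez\'akov\'a and Dani \cite{BD}; a related rounding was applied to maximin shares in \cite{CKKM}. Throughout, a maximum over the empty set is $0$.

\begin{lemma}\label{lem:round}
Let $O$ be a finite set and $b_1,\ldots,b_n\in\mathbb R_{\ge0}^O$. Suppose that $x_{ij}\ge0$ and $\sum_i x_{ij}\le1$ for all $j\in O$. Then there are pairwise disjoint sets $P_1,\ldots,P_n\subseteq O$ such that, for $1\le i\le n$,
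\[
 b_i(P_i)\ge\sum_{j\in O}b_{ij}x_{ij}-\max_{j\in O}b_{ij}.
\]
\end{lemma}
\begin{proof}
Consider the nonnegative matrices $y$ with $\sum_i y_{ij}\le1$ for every $j$ and $\sum_jb_{ij}y_{ij}\ge\sum_jb_{ij}x_{ij}$ for every $i$. Choose one with the fewest positive entries, and let $G$ be the bipartite graph in which $i$ is joined to $j$ when $y_{ij}>0$.

Suppose that $G$ has a cycle through $k$ agents and $k$ goods. We look for a perturbation of its $2k$ entries that preserves the $k$ column sums and preserves $\sum_jb_{ij}y_{ij}$ for $k-1$ of the agents. These are $2k-1$ homogeneous linear conditions, so a nonzero perturbation exists. Choose its sign so that the sum for the last agent does not decrease. The perturbation has a negative entry, because its column sums are zero. Adding the largest multiple of it that keeps $y$ nonnegative destroys a positive entry, a contradiction.

Thus $G$ is a forest. Root each component that has an edge at an agent, and let $P_i$ be the set of children of $i$. Then $P_i$ contains all but at most one of the neighbors of $i$. Since $y_{ij}\le1$, the bound follows.
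\end{proof}

We now describe how a single good is shared. Let $t=(t_1,\ldots,t_n)\in\mathbb R_{\ge0}^n$ be a vector of \emph{bids}, and let $\xi_1,\ldots,\xi_n$ be independent exponential random variables of mean $1$. Set
\[
 \Psi(t)=\mathbb E\max_k t_k\xi_k,\qquad
 x_i(t)=\Pr\Bigl[t_i\xi_i>\max_{k\ne i}t_k\xi_k\Bigr].
\]
We call $x_i(t)$ the \emph{portion} of agent $i$. Clearly $\sum_ix_i(t)\le1$ and $\Psi(t)\le\sum_kt_k$. Write $t^{-i}$ for the vector obtained from $t$ by replacing $t_i$ with $0$.

\begin{lemma}\label{lem:race}
For every $t\in\mathbb R_{\ge0}^n$ and $i\in[n]$,
\begin{equation}\label{eq:marginal}
 \Psi(t)-\Psi(t^{-i})=t_ix_i(t).
\end{equation}
Moreover, for every $q\in[1/2,1]$,
\begin{equation}\label{eq:tangent}
 t_ix_i(t)\ge(2q-q^2)t_i-q^2\sum_{k\ne i}t_k.
\end{equation}
\end{lemma}
\begin{proof}
Both statements are clear if $t_i=0$. Both are homogeneous in $t$, so assume that $t_i=1$. For fixed $Y\ge0$ we have $\mathbb E(\xi_i-Y)_+=e^{-Y}=\Pr[\xi_i>Y]$. Conditioning on $Y=\max_{k\ne i}t_k\xi_k$ gives \eqref{eq:marginal}.

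Let $a_1,\ldots,a_r$ be the positive bids of the other agents, and put
\[
 L=\sum_{k=1}^ra_k,\qquad \ell=2q-q^2(1+L).
\]
Write $x=x_i(t)$. We prove that $x\ge\ell$ by induction on $r$. Note first that
\begin{equation}\label{eq:square}
 \frac1{1+L}-\ell=\frac{(1-q(1+L))^2}{1+L}\ge0.
\end{equation}
This settles $r=0$, where $x=1$ and $L=0$.

For $r\ge1$, the number $x$ is the probability that a clock of rate $1$ rings after $r$ independent clocks of rates $1/a_1,\ldots,1/a_r$. Let $x^{(k)}$ be the same probability with the $k$th of these clocks removed. Conditioning on the first clock to ring, and using the memoryless property, we obtain
\begin{equation}\label{eq:recursion}
 \Bigl(1+\sum_{k=1}^r\frac1{a_k}\Bigr)x=\sum_{k=1}^r\frac{x^{(k)}}{a_k}.
\end{equation}
For $r=1$ this gives $x=1/(1+L)$. For $r=2$ and $P=a_1a_2$, it gives
\[
 x=\frac{L+2P}{(L+P)(1+L+P)}
 =\frac1{1+L}+\frac{P(1-P)}{(1+L)(L+P)(1+L+P)}.
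\]
So \eqref{eq:square} settles the case $r=1$, and also the case $r=2$ with $L\le1$.

In every other case $r+L\ge3$. Then $q(r+1+L)\ge2$, which means that $rq^2\ge\ell$. By induction $x^{(k)}\ge\ell+q^2a_k$, so the right-hand side of \eqref{eq:recursion} is at least
\[
 \ell\sum_{k=1}^r\frac1{a_k}+rq^2\ge\Bigl(1+\sum_{k=1}^r\frac1{a_k}\Bigr)\ell.
\]
Hence $x\ge\ell$, which is \eqref{eq:tangent}.
\end{proof}

Suppose that every agent $k$ bids $b_{kj}$ on every good $j$, and write $x_{ij}=x_i(b_{1j},\ldots,b_{nj})$. Suppose that on a set $R$ of goods the bids of agent $i$ sum to $\sigma>0$, while the bids of the other agents sum to at most $W$, where $W\le\sigma$. Summing \eqref{eq:tangent} over $R$ with $q=\sigma/(\sigma+W)$ gives
\begin{equation}\label{eq:payoff}
 \sum_{j\in R}b_{ij}x_{ij}\ge2q\sigma-q^2(\sigma+W)=\frac{\sigma^2}{\sigma+W}.
\end{equation}

\begin{corollary}\label{cor:small}
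Let $v_1,\ldots,v_n$ be XOS valuations, and let $\beta_1,\ldots,\beta_n>0$ sum to $1$. There is an allocation such that, for $1\le i\le n$,
\[
 v_i(A_i)\ge\frac{\APS_i(\beta_i)}{2-\beta_i}-\max_{j\in M}v_i(\{j\}).
\]
\end{corollary}
\begin{proof}
An agent with $\APS_i(\beta_i)=0$ bids nothing and needs nothing. Every other agent $i$ chooses a set $B$ and a clause $w$ of $v_i$ with $w(B)\ge\APS_i(\beta_i)$. She bids $b_{ij}=\beta_iw_j/w(B)$ on each $j\in B$ and $0$ elsewhere. Among the finitely many joint choices, take one that maximizes $\sum_j\Psi(b_{1j},\ldots,b_{nj})$. By \eqref{eq:marginal}, no agent $i$ can increase $\sum_jb_{ij}x_{ij}$ by changing her own choice.

Fix a bidding agent $i$, and put $c_j=\sum_{k\ne i}b_{kj}$, so that $c(M)\le1-\beta_i$. By \eqref{eq:aps}, one of her choices has $c(B)\le\beta_i(1-\beta_i)$. By \eqref{eq:payoff}, that choice would give $\sum_jb_{ij}x_{ij}\ge\beta_i/(2-\beta_i)$, so her actual choice $(B,w)$ gives at least as much. Therefore $\sum_{j\in B}w_jx_{ij}\ge\APS_i(\beta_i)/(2-\beta_i)$. Apply Lemma~\ref{lem:round} to the chosen clauses, each set to zero outside its chosen set, and use $w\le v_i$.
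\end{proof}

\section{Instances with goods of large value}\label{sec:large}

From now on all entitlements equal $1/n$. An agent with $\APS_i(1/n)=0$ is \emph{served} with the empty set. We scale every other valuation so that
\[
 \APS_i(1/n)=\frac{10}3.
\]
It remains to give each of these agents a set of value at least $1$. We begin with two rounds.

\medskip
\noindent\emph{Round 1.} While some unserved agent values an unallocated good at $1$ or more, serve her with that good.

\smallskip
\noindent\emph{Round 2.} While some unserved agent values a pair of unallocated goods at $1$ or more, serve her with that pair.

\medskip
Let $N_0$ be the set of agents still unserved, and let $U$ be the set of goods still unallocated. For every $i\in N_0$,
\begin{equation}\label{eq:rounds}
\begin{aligned}
 v_i(\{j\})&<1&&\text{for every good $j$ not allocated in Round 1},\\
 v_i(\{j,j'\})&<1&&\text{for all $j,j'\in U$}.
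\end{aligned}
\end{equation}

A \emph{plan} for $i\in N_0$ is a triple $(S,b,\tau)$. Here $S\subseteq U$ has at most one element, called the \emph{seed}; $b\in\mathbb R_{\ge0}^U$ is a vector of bids that vanishes on $S$; and $\tau\ge0$ is a \emph{threshold}. We require that
\begin{equation}\label{eq:budget}
 b(U)+\frac{|S|}3\le1,
\end{equation}
and that, for every $P\subseteq U$,
\begin{equation}\label{eq:sufficient}
 b(P)\ge\tau-\max_{j\in U}b_j\quad\Longrightarrow\quad v_i(S\cup P)\ge1.
\end{equation}

A \emph{state} assigns plans $(S_i,b_i,\tau_i)$ to some of the agents in $N_0$ in such a way that the sets $S_i$ are pairwise disjoint. For any agent without a plan, put $S_i=\varnothing$, $b_i=0$ and $\tau_i=0$. The goods of $O=U\setminus\bigcup_iS_i$ are \emph{open}. Each open good $j$ is shared in the portions $x_{ij}=x_i(b_{1j},\ldots,b_{nj})$. Bids on a seed have no effect for as long as it remains a seed. The \emph{potential} of the state is
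\begin{equation}\label{eq:potential}
 \Phi=\sum_{j\in O}\Psi(b_{1j},\ldots,b_{nj})-\sum_i\tau_i,
\end{equation}
and \eqref{eq:budget} shows that $\Phi\le n$. The \emph{surplus} of an agent $i$ with a plan is
\[
 \sum_{j\in O}b_{ij}x_{ij}-\tau_i.
\]

\begin{lemma}\label{lem:finish}
If every agent in $N_0$ has a plan and nonnegative surplus, then there are pairwise disjoint sets $A_i\subseteq U$, $i\in N_0$, with $v_i(A_i)\ge1$.
\end{lemma}
\begin{proof}
Lemma~\ref{lem:round} gives pairwise disjoint sets $P_i\subseteq O$ with $b_i(P_i)\ge\tau_i-\max_{j\in U}b_{ij}$. By \eqref{eq:sufficient}, the sets $A_i=S_i\cup P_i$ have the required values.
\end{proof}

For the rest of this section, fix a state and an agent $i\in N_0$ who has no plan in it. Define the \emph{cost} of a good $j$ by
\[
 c_j=\begin{cases}
 1,&\text{if $j$ was allocated in Round 1},\\
 1/2,&\text{if $j$ was allocated in Round 2},\\
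 1/3,&\text{if $j$ is a seed},\\
 \sum_{k\ne i}b_{kj},&\text{if $j$ is open}.
 \end{cases}
\]
Suppose that $i$ adopts a plan $(S,b,\tau)$ with $S\subseteq O$, and let $x_j$ be her resulting portion of an open good $j$. Making $j$ a seed removes from \eqref{eq:potential} a term of size at most $c_j$. By \eqref{eq:marginal}, the potential therefore increases by at least
\begin{equation}\label{eq:gain}
 \Gamma=\sum_{j\in O\setminus S}b_jx_j-\tau-c(S).
\end{equation}
We first bound from above the cost of a valuable bundle, and then use this bundle to find a plan for which $\Gamma$ is bounded from below.

\subsection{Upper bound}

\begin{lemma}\label{lem:upper}
There are a set $Q\subseteq U$, a clause $w$ of $v_i$ and an integer $p\in\{0,1\}$ such that, with $R=Q\cap O$ and $s=|Q\setminus R|$,
\[
 w(Q)\ge\frac{10}3-p,\qquad c(R)\le1-\frac p2-\frac s3-\frac1n.
\]
\end{lemma}
\begin{proof}
An agent served in Round~1 or Round~2 contributes exactly $1$ to $c(M)$. By \eqref{eq:budget}, an agent with a plan contributes at most $1$. No other agent contributes, and in particular $i$ does not. Thus $c(M)\le n-1$, and \eqref{eq:aps} gives a set $B$ and a clause $w$ with $w(B)\ge10/3$ and $c(B)\le1-1/n$.

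As $c(B)<1$, the set $B$ contains no good allocated in Round~1, and the number $p$ of its goods allocated in Round~2 is at most $1$. By \eqref{eq:rounds}, such a good has $w_j<1$. Hence $Q=B\cap U$ satisfies $w(Q)\ge10/3-p$. Finally, $c(B)=p/2+s/3+c(R)$.
\end{proof}

\subsection{Lower bound}

\begin{lemma}\label{lem:lower}
Agent $i$ has a plan $(S,b,\tau)$ with $S\subseteq O$ and $\Gamma\ge1/(4n)$.
\end{lemma}
\begin{proof}
Take $Q,R,w,p,s$ from Lemma~\ref{lem:upper}, and put $W=1-p/2-s/3$. Then $0\le c(R)\le W-1/n$ and $W\le1$. Let $g$ be a good of $Q$ with the largest weight. By \eqref{eq:rounds} we have $0<w_g<1$. Set
\[
 h=\min\{w_g,1-w_g\}\in(0,1/2].
\]
Again by \eqref{eq:rounds}, every good of $Q\setminus\{g\}$ has weight at most $h$. For $j\in Q$, let $u_j=\min\{w_j,h\}$. Passing from $w$ to $u$ changes only the weight of $g$, which falls by $w_g-h\le1-2h$. Since $R$ is obtained from $Q$ by deleting $s$ goods,
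\begin{equation}\label{eq:truncated}
 u(R)\ge\frac73-p+(2-s)h.
\end{equation}
In each of the three cases below, all bids not mentioned are zero.

\medskip
\noindent\emph{Case 1: $u(R)\ge(1+h)(1+W)$.}
Take $S=\varnothing$, $b_j=u_j/u(R)$ for $j\in R$, and $\tau=(1+h)/u(R)$. The bids sum to $1$, and each is at most $h/u(R)$. If $b(P)\ge\tau-\max_jb_j$, then $w(P)\ge u(P\cap R)\ge1$. So this is a plan. By \eqref{eq:payoff} with $\sigma=1$,
\[
 \Gamma\ge\frac1{1+c(R)}-\frac1{1+W}
 =\frac{W-c(R)}{(1+c(R))(1+W)}\ge\frac1{4n}.
\]

Assume from now on that Case~1 does not hold. By \eqref{eq:truncated},
\begin{equation}\label{eq:linear}
 0>u(R)-(1+h)(1+W)\ge\Bigl(\frac13-\frac p2+\frac s3\Bigr)+h\Bigl(\frac p2-\frac{2s}3\Bigr).
\end{equation}
The right-hand side is affine in $h$. At $h=1/2$ it equals $1/3-p/4>0$, and at $h=0$ it is nonnegative unless $(p,s)=(1,0)$. Therefore $p=1$ and $s=0$, so that $R=Q$ and $W=1/2$. The right-hand side is now $h/2-1/6$, whence $h<1/3$. If $w_g=h$, then $u(R)=w(Q)\ge7/3>(1+h)(1+W)$, which is excluded. Consequently
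\[
 w_g=1-h,\qquad 0<h<\frac13.
\]

Let $R'=R\setminus\{g\}$ and $\gamma=c(R')$. Then
\begin{equation}\label{eq:split}
 c_g\le\frac12-\gamma-\frac1n.
\end{equation}
Since $w(R')\ge7/3-(1-h)=4/3+h$, we can scale down the weights on $R'$ to obtain numbers $z_j$ with
\[
 0\le z_j\le w_j\le h\quad(j\in R'),\qquad z(R')=\frac43+h.
\]

\medskip
\noindent\emph{Case 2: $\gamma\le h$.}
Here the competition on $R'$ is weak, and the agent takes no seed. Put $K=4/3+2h$, and take
\[
 S=\varnothing,\qquad b_g=\frac hK,\qquad b_j=\frac{z_j}K\quad(j\in R'),\qquad\tau=\frac{1+h}K.
\]
The bids sum to $1$, the largest is $h/K$, and $Kb_j\le w_j$ for all $j\in R$. Thus $b(P)\ge\tau-\max_jb_j$ implies $w(P)\ge1$, and we have a plan. Apply \eqref{eq:tangent} with $q=1/2$ to $g$, and with $q=3/4$ to each good of $R'$. Together with \eqref{eq:split} and $\gamma\le h$, this yields
\begin{align*}
 \Gamma&\ge\frac{3h}{4K}-\frac{c_g}4+\frac{15}{16}\cdot\frac{4/3+h}K-\frac{9\gamma}{16}-\frac{1+h}K\\
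 &\ge\frac{4+11h}{16K}-\frac18-\frac{5\gamma}{16}+\frac1{4n}
 \ \ge\ F_1(h)+\frac1{4n},
\end{align*}
where
\[
 F_1(h)=\frac{4+11h}{16(4/3+2h)}-\frac18-\frac{5h}{16}.
\]
By Appendix~\ref{app:first}, $F_1(h)>0$.

\medskip
\noindent\emph{Case 3: $\gamma>h$.}
Now \eqref{eq:split} shows that $g$ is cheap, and the agent takes it as her seed. This is allowed because $g\in R\subseteq O$. Take
\[
 S=\{g\},\qquad b_j=\frac{2z_j}{4+3h}\quad(j\in R'),\qquad\tau=\frac{4h}{4+3h}.
\]
The bids sum to $2/3$, so \eqref{eq:budget} holds. Each bid is at most $2h/(4+3h)$. If $b(P)\ge\tau-\max_jb_j$, then $z(P\cap R')\ge h$, and hence $w(S\cup P)\ge(1-h)+h=1$. So this is again a plan.

Since $\gamma\le1/2$, we may apply \eqref{eq:payoff} on $R'$ with $\sigma=2/3$. Using \eqref{eq:split}, we get
\begin{align*}
 \Gamma&\ge\frac{4/9}{2/3+\gamma}-\tau-\Bigl(\frac12-\gamma-\frac1n\Bigr)\\
 &=\frac16+\frac{\gamma^2}{2/3+\gamma}-\frac{4h}{4+3h}+\frac1n
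 \ \ge\ F_2(h)+\frac1n,
\end{align*}
where
\[
 F_2(h)=\frac16+\frac{h^2}{2/3+h}-\frac{4h}{4+3h}.
\]
The last inequality holds because $\gamma^2/(2/3+\gamma)$ is increasing for $\gamma\ge0$. By Appendix~\ref{app:second}, $F_2(h)>0$, and the lemma follows.
\end{proof}

\section{Proof of the allocation theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Scale the valuations and carry out Rounds~1 and~2 as in Section~\ref{sec:large}. Start from the state in which nobody has a plan, so that $\Phi=0$. As long as some $i\in N_0$ has no plan or has negative surplus, perform the following step. Withdraw her plan, if she has one. Then let her adopt the plan that Lemma~\ref{lem:lower} provides for the resulting state.

We check that the withdrawal does not decrease $\Phi$. By \eqref{eq:marginal}, deleting her bids and her threshold decreases $\Phi$ by exactly her surplus, which is negative. Reopening her seed then adds a nonnegative term to \eqref{eq:potential}. By \eqref{eq:gain} and Lemma~\ref{lem:lower}, the new plan increases $\Phi$ by at least $1/(4n)$. Since $\Phi\le n$ in every state, the procedure stops after at most $4n^2$ steps.

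When it stops, every agent in $N_0$ has a plan and nonnegative surplus. By Lemma~\ref{lem:finish}, these agents can be given pairwise disjoint subsets of $U$, each worth at least $1$ to its owner. The agents served in the two rounds already hold sets of value at least $1$ outside $U$. Since $1=\frac3{10}\cdot\frac{10}3$, every agent $i$ receives at least $\frac3{10}\APS_i(1/n)$.
\end{proof}

\section*{Declaration on the Use of AI}

This paper, including its proofs, was written by an AI system.

\appendix
\section{Exact calculations in Lemma~\ref{lem:lower}}

In both calculations, $0<h<1/3$.

\subsection{A lower bound for $F_1$}\label{app:first}
Clearing the denominator gives
\[
 \Bigl(\frac43+2h\Bigr)F_1(h)
 =\Bigl(\frac14+\frac{11h}{16}\Bigr)-\Bigl(\frac16+\frac h4\Bigr)-\Bigl(\frac{5h}{12}+\frac{5h^2}8\Bigr)
 =\frac{4+h-30h^2}{48}.
\]
This is positive because $30h^2<10/3$.

\subsection{A lower bound for $F_2$}\label{app:second}
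Since $2/3+h<1$ and $4+3h<5$, we have
\[
 \frac{h^2}{2/3+h}\ge h^2,\qquad
 \frac{4h}{4+3h}=h-\frac{3h^2}{4+3h}\le h-\frac{3h^2}5.
\]
It follows that
\[
 F_2(h)\ge\frac16-h+\frac{8h^2}5=\frac85\Bigl(h-\frac5{16}\Bigr)^2+\frac1{96}>0.
\]

\end{document}
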